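\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ddd}{\mathbf{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fD}{\mathfrak{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

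\title[Uniqueness for the penalized Ericksen--Leslie system]
{An elementary proof of uniqueness of weak solutions for the
Ericksen--Leslie system with Ginzburg--Landau penalization in $\mathbb{T}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Anna and Wu proved that finite energy weak solutions of the Ericksen--Leslie
system with Ginzburg--Landau penalization are unique on the two dimensional
torus, although the director obeys no maximum principle. Their proof is a long
paradifferential analysis in $H^{-1/2}\times H^{1/2}$. We give a short proof that
rests on integration by parts, H\"older's inequality and the Gagliardo--Nirenberg
inequality. The difference of two solutions is measured in $H^{-1}\times L^2$,
and two contractions of the director with the strain of the test function are
treated as additional unknowns. All error terms are then bounded by one integral,
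and the estimate of this integral gives an inequality of Osgood type. The argument
also covers general dissipative Leslie coefficients and directors with three
components.
\end{abstract}

\maketitle

\noindent{\bf Keywords.} Ericksen--Leslie system, weak solution, uniqueness,
Osgood condition.

\smallskip
\noindent{\bf AMS subject classification.} 35A02, 35D30, 35Q35, 76A15.

\section{Introduction}

In the theory of Ericksen and Leslie \cite{Er,Le}, a nematic liquid crystal is
described by the velocity $\uu$ of the fluid and by a director $\ddd$, which
records the mean orientation of the molecules. Lin and Liu \cite{LL} studied a
version of the model in which the constraint $|\ddd|=1$ is replaced by a penalty in
the elastic energy. This paper concerns the uniqueness of weak solutions of the
penalized model in two space dimensions.

\subsection{The PDE system}
On $(0,T)\times\TT^2$, where $\TT^2=(\RR/2\pi\ZZ)^2$, the equations read
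\begin{equation}\label{general}
\left\{
\begin{aligned}
&\partial_t\uu+\uu\cdot\nabla\uu+\nabla\mathrm{p}
 =-\Div(\nabla\ddd\odot\nabla\ddd)+\Div\tilde{\bm\sigma},\qquad \Div\uu=0,\\
&\lambda_1\cN+\lambda_2A\ddd+\hh=0 .
\end{aligned}\right.
\end{equation}
Here $A$ and $\omega$ are the symmetric and skew-symmetric parts of
$\nabla\uu=(\partial_ju_i)_{ij}$, the matrix $\nabla\ddd\odot\nabla\ddd$ has entries
$\partial_i\ddd\cdot\partial_j\ddd$, and, for a fixed $\varepsilon>0$,
\[
\cN=\partial_t\ddd+\uu\cdot\nabla\ddd-\omega\ddd,\qquad
\hh=\Delta\ddd-\ff(\ddd),\qquad \ff(\ddd)=\varepsilon^{-2}(|\ddd|^2-1)\ddd .
\]
The Leslie stress is
\[
\tilde{\bm\sigma}=\mu_1(\ddd\cdot A\ddd)\,\ddd\otimes\ddd+\mu_2\,\cN\otimes\ddd
+\mu_3\,\ddd\otimes\cN+\mu_4A+\mu_5\,(A\ddd)\otimes\ddd+\mu_6\,\ddd\otimes(A\ddd).
\]
The velocity is planar, and $\ddd$ takes values in $\RR^2$ or $\RR^3$. In the second
case, $2\times2$ matrices are padded with zeros when they act on $\ddd$, and only
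the upper left $2\times 2$ block of $\tilde{\bm\sigma}$ enters the momentum
equation. The system dissipates energy if
\begin{equation}\label{coef1}
\lambda_1=\mu_2-\mu_3<0,\qquad \lambda_2=\mu_5-\mu_6,\qquad \mu_1\ge0,\qquad\mu_4>0,
\end{equation}
and one of the following alternatives holds:
\begin{equation}\label{coef2}
\begin{aligned}
&\text{(i)}\quad \mu_2+\mu_3=-\lambda_2\ \text{ (Parodi's relation)}
  \quad\text{and}\quad \lambda_2^2\le-\lambda_1(\mu_5+\mu_6);\\
&\text{(ii)}\quad (\lambda_2-\mu_2-\mu_3)^2<-4\lambda_1(\mu_5+\mu_6).
\end{aligned}
\end{equation}

\subsection{A brief overview of related literature}
Global weak solutions of the penalized system were constructed in \cite{LL} for
$\lambda_2=0$, in which case $|\ddd|$ satisfies a maximum principle. For
$\lambda_2\neq0$ the flow stretches the director and this principle is lost.
Existence in that case is due to Cavaterra, Rocca and Wu \cite{CRW}. Emmrich and
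Lasarzik \cite{EL} proved weak--strong uniqueness in three dimensions.

In two dimensions and under the constraint $|\ddd|=1$, uniqueness of weak solutions
was proved by Lin and Wang \cite{LW} for a simplified model, and by Li, Titi and Xin
\cite{LTX} and Wang, Wang and Zhang \cite{WWZ} with the full Leslie stress. The
proof in \cite{LTX} is an energy estimate in $H^{-1}\times L^2$. It uses the
pointwise bound on $\ddd$ throughout and ends with Gronwall's lemma. Estimates at the
same level were used by Liu, Wu and Xu \cite{LWX} for a Beris--Edwards system with
bounded order parameter. Giorgini, Miranville and Temam \cite{GMT} combined a dual
norm estimate with a logarithmic inequality for a two-phase flow with variable
viscosity.

When the order parameter is not known to be bounded, the available proofs are much
longer. De Anna and Zarnescu \cite{DZ} treated the full $Q$-tensor system by
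Littlewood--Paley theory, with the velocity measured in $\dot H^{-1/2}$, and
obtained an Osgood inequality with a double logarithm. De Anna and Wu \cite{DW}
then proved uniqueness for \eqref{general} by estimates in
$H^{-1/2}\times H^{1/2}$, using commutators and nested Bony decompositions. They
carried out the proof for a representative set of coefficients and remarked that it
extends to the general case. We know of no other proof of their theorem.

\subsection{Goal of this paper}
We prove the theorem of De Anna and Wu \cite[Theorem 2.3]{DW} without any frequency
decomposition and without using any result of \cite{DW}.

Several ingredients are borrowed. The metric $H^{-1}\times L^2$, the use of an
inverse Laplacian of $\uu_1-\uu_2$ as a test function, and the cancellation of the
coupling terms at this level come from \cite{LTX}. The double logarithmic modulus,
and the choice of an interpolation parameter that produces it, come from
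\cite{DZ,DW}. That the Leslie stress gives useful dissipation for the difference of
two solutions was observed, in a frequency localized form, in \cite{DW}. Letting a
Lebesgue exponent depend on the size of the difference goes back to Yudovich
\cite{Yu}.

The new point is the way in which the energy estimate is organized. Let $E$ be the
symmetric gradient of the test function. We regard $E\ddd_1$ and
$\ddd_1\cdot E\ddd_1$ as unknowns in their own right, and never expand their
derivatives. The Leslie stress then controls their full gradients, and each error
term carries only one further power of the director. This power costs the square
root of a logarithm, which Osgood's criterion can afford.

\subsection{Plan of the paper}
Section \ref{sec:main} states the theorem and deduces it from two propositions.
Section \ref{sec:prelim} contains two inequalities on the torus. The propositions
are proved in Sections \ref{sec:T} and \ref{sec:R}. Appendix \ref{sec:general}
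treats general coefficients.

\section{Main Result}\label{sec:main}

As in \cite{DW}, we first take a planar director, $\varepsilon=1$ and
$(\mu_1,\dots,\mu_6)=(1,-1,0,2\nu,3,1)$ with $\nu>0$. Then $\cN=2A\ddd+\hh$, and
\eqref{general} becomes
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\partial_t\uu+\uu\cdot\nabla\uu-\nu\Delta\uu+\nabla\mathrm{p}
 =-\Div(\nabla\ddd\odot\nabla\ddd)+\Div\bm\sigma,\qquad\Div\uu=0,\\
&\partial_t\ddd+\uu\cdot\nabla\ddd=(\nabla\uu+A)\ddd+\Delta\ddd-\ff(\ddd),
\end{aligned}\right.
\end{equation}
with
\begin{equation}\label{sigma}
\bm\sigma=(\ddd\cdot A\ddd)\,\ddd\otimes\ddd+\ddd\otimes(A\ddd)+(A\ddd)\otimes\ddd
-(\Delta\ddd-\ff(\ddd))\otimes\ddd .
\end{equation}
All spatial integrals are over $\TT^2$, whose measure is normalized to be one. We
write $\|\cdot\|_p$ for the norm of $L^p(\TT^2)$ and set
$\|w\|_{H^1}^2=\|w\|_2^2+\|\nabla w\|_2^2$.

\subsection{Statement of the main result}

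\begin{definition}[Weak solutions]\label{def:weak}
Let $T>0$ and $(\uu_0,\ddd_0)\in L^2\times H^1$ with $\Div\uu_0=0$. A weak solution
of \eqref{system} is a pair $(\uu,\ddd)$ with $\Div\uu=0$ and
$(\uu,\ddd)|_{t=0}=(\uu_0,\ddd_0)$ such that
\begin{gather}
\begin{aligned}
\uu&\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),&\qquad
 \partial_t\uu&\in L^2(0,T;W^{-1,4/3}),\\
\ddd&\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),&
 \partial_t\ddd&\in L^2(0,T;L^{4/3}),
\end{aligned}\label{reg}\\
\ddd\cdot A\ddd\in L^2((0,T)\times\TT^2),\label{reg2}
\end{gather}
the director equation holds almost everywhere, and
\begin{equation}\label{weak}
\langle\partial_t\uu,\vv\rangle+\nu\int\nabla\uu:\nabla\vv\dd x
=\int(\uu\otimes\uu+\nabla\ddd\odot\nabla\ddd-\bm\sigma):\nabla\vv\dd x
\end{equation}
for almost every $t$ and every divergence free $\vv\in W^{1,4}$.
\end{definition}

The weak solutions of \cite[Definition 2.1]{DW} have these properties.\footnote{The
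term with $\nu$ is missing from the weak formulation displayed there. This is a
misprint, as the system and the energy identity in \cite{DW} both contain it.} They
also satisfy an energy inequality and $A\ddd\in L^2((0,T)\times\TT^2)$, which we
shall not need. The following statement therefore contains \cite[Theorem 2.3]{DW}.

\begin{theorem}[Uniqueness of weak solutions]\label{thm:main}
If $(\uu_1,\ddd_1)$ and $(\uu_2,\ddd_2)$ are weak solutions of \eqref{system} on
$[0,T]$ with the same initial data, then
$(\uu_1(t),\ddd_1(t))=(\uu_2(t),\ddd_2(t))$ for every $t\in[0,T]$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}: reduction to two estimates}
\label{sec:reduction}
The symbol $\delta$ denotes the value of a quantity for the first solution minus its
value for the second. We write $P\lesssim Q$ if $P\le CQ$, and $P=O(Q)$ if
$|P|\lesssim Q$. The positive constants $c$ and $C$ depend only on the coefficients
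and on the norms of the two solutions in $L^\infty(0,T;L^2\times H^1)$.

Constant test functions in \eqref{weak} show that $\delta\uu$ has mean zero at all
times. Let $\bxi=(-\Delta)^{-1}\delta\uu$, which is divergence free, and put
\[
X=\nabla\bxi,\qquad E=\tfrac12(X+X^{\mathrm{tr}}),\qquad
\ba=E\ddd_1,\qquad b=\ddd_1\cdot E\ddd_1 .
\]
Thus $\nabla\delta\uu=-\Delta X$ and $\delta A=-\Delta E$. The basic unknown $Y$, the
enlarged unknown $Z$, the distance $\Phi$ and the dissipation $\fD$ are
\[
Y=(X,\delta\ddd),\qquad Z=(X,\delta\ddd,\ba,b),\qquad
\Phi=\|Y\|_2^2,\qquad \fD=\|Z\|_{H^1}^2 .
\]

Since $H^2\subset W^{1,4}$ and $H^1\subset L^4$, \eqref{reg} gives
\[
Y\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\qquad \partial_tY\in L^2(0,T;H^{-1}).
\]
The Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Te} states that a function
$Y\in L^2(0,T;H^1)$ with $\partial_tY\in L^2(0,T;H^{-1})$ lies in $C([0,T];L^2)$,
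and that $\|Y\|_2^2$ is absolutely continuous with derivative
$2\langle\partial_tY,Y\rangle$. Hence $\Phi$ is absolutely continuous, $\Phi(0)=0$,
and
\begin{equation}\label{chain}
\tfrac12\Phi'=\langle\partial_t\delta\uu,\bxi\rangle
+\int\partial_t\delta\ddd\cdot\delta\ddd\dd x\qquad\text{for almost every }t.
\end{equation}
For almost every $t$, the fields $\ddd_1$, $\ddd_2$ and $X$ belong to the algebra
$H^2(\TT^2)$, and so does $Z$. All spatial computations below are made at such a
time, so they require no regularization.

We bound the coefficients of the equations for the difference by three functions,
\begin{align*}
\rho&=1+|\ddd_1|+|\ddd_2|,\qquad\quad
k=|\uu_1|+|\uu_2|+|\nabla\ddd_1|+|\nabla\ddd_2|,\\
g&=\rho^2+k^2+|\nabla\uu_2|+|\Delta\ddd_1|+|\Delta\ddd_2|+|\ddd_2\cdot A_2\ddd_2| .
\end{align*}
By \eqref{reg}, \eqref{reg2} and Ladyzhenskaya's inequality
$\|w\|_4^4\lesssim\|w\|_2^2\|w\|_{H^1}^2$,
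\begin{equation}\label{bounds}
\|\rho\|_{H^1}+\|Y\|_{H^1}+\|k\|_2\lesssim1,\qquad
F:=\|g\|_2^2+\|k\|_{H^1}^2\in L^1(0,T).
\end{equation}
We also have the pointwise inequalities
\begin{equation}\label{pointwise}
|Y|\le|Z|\lesssim\rho^2|Y|,\qquad
|\delta\uu|+|\nabla\delta\ddd|\lesssim|\nabla Y|\le|\nabla Z| .
\end{equation}
Every error term will be bounded by the integral
\begin{equation}\label{defR}
\cR=\int\rho\,|Y|\,\big(k\,|\nabla Z|+g\,|Z|\big)\dd x .
\end{equation}

\begin{prop}\label{prop:energy}
For almost every $t\in(0,T)$ we have $\Phi'+c\,\fD\le C\,\cR$.
\end{prop}

\begin{prop}\label{prop:R}
For almost every $t\in(0,T)$, every $\eta\in(0,1)$ and every $L\ge8$ such that
$\Phi(t)\ge\ee^{-L}$, we have
\[
\cR\lesssim\eta\,\fD+\eta^{-3}F\,\Phi\,L\ln L .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use Osgood's argument. Suppose that $\Phi(t_1)>0$, and let $t_0$ be the last zero
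of $\Phi$ before $t_1$. On $(t_0,t_1]$ define $L=\ln(K/\Phi)$, where
$K=\ee^8(1+\max_{[0,T]}\Phi)$. Then $L\ge8$ and $\Phi\ge\ee^{-L}$. For a small fixed
$\eta$, the two propositions give
\[
\Phi'\le CF\,\Phi\,L\ln L,\qquad\text{that is,}\qquad(\ln\ln L)'\ge-CF
\]
almost everywhere in $(t_0,t_1)$. It follows that
$\ln\ln L(t)\le\ln\ln L(t_1)+C\|F\|_{L^1(0,T)}$ for $t\in(t_0,t_1)$. This is
impossible, because $L(t)\to\infty$ as $t\downarrow t_0$. Hence $\Phi\equiv0$, and so
$\delta\ddd$ and $\delta\uu=-\Div X$ vanish on $[0,T]$.
\end{proof}

\begin{remark}
Each power of $\rho$ costs a factor $\sqrt L$ (Lemma \ref{lem:weight}). The resulting
bound $\|Z\|_2^2\lesssim\Phi L^2$ is too weak for Osgood's criterion. This does no
harm because, in \eqref{defR}, $Z$ is multiplied by $\rho Y$ and never by itself. We
can then place $Z$ in $L^p$ with $p$ large, where its norm is controlled almost
entirely by the dissipation.
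\end{remark}

\section{Preliminaries: Two Inequalities on the Torus}\label{sec:prelim}

The first lemma is the classical Gagliardo--Nirenberg inequality, with the well-known
growth of its constant. We include a proof.

\begin{lemma}\label{lem:GN}
For $\theta\in(0,1)$ and any scalar or vector valued $w\in H^1(\TT^2)$,
\[
\|w\|_{2/\theta}\le3\,\theta^{-1/2}\,\|w\|_2^{\theta}\,\|w\|_{H^1}^{1-\theta}.
\]
In particular, $\|w\|_p\le3\sqrt p\,\|w\|_{H^1}$ for $2\le p<\infty$.
\end{lemma}

\begin{proof}
Passing to $|w|$, we may assume that $w$ is scalar and nonzero. List $\ZZ^2$ as
$n_0,n_1,\dots$ in order of nondecreasing length. Then $j+1\le(2|n_j|+1)^2$, so
$j\le8|n_j|^2$. Put $\lambda=\|w\|_{H^1}^2/\|w\|_2^2\ge1$ and $s=1/(1-\theta)$. The
inequalities of Hausdorff--Young and H\"older give
\[
\|w\|_{2/\theta}\le\|\hat w\|_{\ell^{2/(2-\theta)}}
\le\Big(\sum_{j\ge0}(\lambda+j)|\hat w(n_j)|^2\Big)^{\frac12}
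\Big(\sum_{j\ge0}(\lambda+j)^{-s}\Big)^{\frac1{2s}} .
\]
The first sum is at most $9\|w\|_{H^1}^2$. The second is at most
$\lambda^{-s}+\lambda^{1-s}/(s-1)\le\lambda^{1-s}/\theta$. Therefore
$\|w\|_{2/\theta}\le3\,\theta^{-1/2}\lambda^{-\theta/2}\|w\|_{H^1}$, as claimed.
\end{proof}

The second lemma replaces the missing $L^\infty$ bound on the director.

\begin{lemma}\label{lem:weight}
Suppose that $\|\rho\|_{H^1}+\|Y\|_{H^1}\lesssim1$, $L\ge8$ and
$\|Y\|_2^2\ge\ee^{-L}$. Then
\[
\|\rho^jY\|_r\lesssim L^{j/2}\,\|Y\|_r\qquad\text{for }j=1,2\text{ and }2\le r\le4 .
\]
\end{lemma}

\begin{proof}
H\"older's inequality for the three factors $\rho^j$, $|Y|^{1/L}$ and $|Y|^{1-1/L}$
gives
\[
\|\rho^jY\|_r\le\|\rho\|_{2jrL}^{\,j}\,\|Y\|_{2r}^{1/L}\,\|Y\|_r^{1-1/L}.
\]
By Lemma \ref{lem:GN}, $\|\rho\|_{2jrL}\lesssim\sqrt L$ and $\|Y\|_{2r}\lesssim1$.
Finally, $\|Y\|_r^{-1/L}\le\|Y\|_2^{-1/L}\le\ee^{1/2}$.
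\end{proof}

\section{Estimate of \texorpdfstring{$\Phi'$}{Phi'}}\label{sec:T}

In this section we compute the right-hand side of \eqref{chain} and extract the
dissipation from it.

\begin{proof}[Proof of Proposition \ref{prop:energy}]
\emph{Step 1: the energy identity.} By \eqref{sigma}, each of the two solutions
satisfies
\[
\bm\sigma:X=(\ddd\cdot A\ddd)(\ddd\cdot E\ddd)+2A\ddd\cdot E\ddd
-(\Delta\ddd-\ff(\ddd))\cdot X\ddd .
\]
We subtract these two identities, and also the two director equations. Since
$\nabla\delta\uu=-\Delta X$ and $\delta A=-\Delta E$, we obtain
\begin{align*}
-\delta\bm\sigma:X&=\big(\ddd_1\cdot(\Delta E)\ddd_1\big)\,b
 +2(\Delta E)\ddd_1\cdot\ba+\Delta\delta\ddd\cdot X\ddd_1-R_1,\\
\partial_t\delta\ddd&=\Delta\delta\ddd-(\Delta X)\ddd_1-(\Delta E)\ddd_1+R_2,
\end{align*}
where
\begin{equation}\label{R12}
\begin{aligned}
R_1&=\big(\delta\ddd\cdot A_2(\ddd_1+\ddd_2)\big)\,b
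 +(\ddd_2\cdot A_2\ddd_2)\big(\delta\ddd\cdot E(\ddd_1+\ddd_2)\big)\\
&\quad+2\big(A_2\delta\ddd\cdot\ba+A_2\ddd_2\cdot E\delta\ddd\big)\\
&\quad-\Delta\ddd_2\cdot X\delta\ddd+\delta\big(\ff(\ddd)\otimes\ddd\big):X,\\
R_2&=(\nabla\uu_2+A_2)\delta\ddd-\delta\big(\ff(\ddd)\big)
 -\delta\uu\cdot\nabla\ddd_1-\uu_2\cdot\nabla\delta\ddd .
\end{aligned}
\end{equation}
Set also $R_3=\delta(\uu\otimes\uu+\nabla\ddd\odot\nabla\ddd)$. Then \eqref{chain}, and
\eqref{weak} with $\vv=\bxi$, give
\begin{equation}\label{identity}
\tfrac12\Phi'+\nu\|\nabla X\|_2^2+\|\nabla\delta\ddd\|_2^2=\cT_1+\cT_2+\cT_3+\cT_4,
\end{equation}
where
\begin{align*}
\cT_1&=\int(-R_1+R_2\cdot\delta\ddd+R_3:X)\dd x,&
\cT_2&=\int\big(\Delta\delta\ddd\cdot X\ddd_1-(\Delta X)\ddd_1\cdot\delta\ddd\big)\dd x,\\
\cT_3&=\int(\Delta E)\ddd_1\cdot(2\ba-\delta\ddd)\dd x,&
\cT_4&=\int\big(\ddd_1\cdot(\Delta E)\ddd_1\big)\,b\dd x .
\end{align*}

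\emph{Step 2: estimate of $\cT_1$.} As $\ff$ is a cubic polynomial,
$|\delta(\ff(\ddd))|\lesssim\rho^2|\delta\ddd|$ and
$|\delta(\ff(\ddd)\otimes\ddd)|\lesssim\rho^3|\delta\ddd|$. Hence \eqref{R12} and
\eqref{pointwise} show that
\[
|R_1|\lesssim\rho\,g\,|Y|\,|Z|,\qquad
|R_2|\lesssim g\,|Z|+k\,|\nabla Z|,\qquad
|R_3|\lesssim k\,|\nabla Z| .
\]
Thus $\cT_1=O(\cR)$.

\smallskip
\emph{Step 3: estimates of $\cT_2$, $\cT_3$ and $\cT_4$.} For scalar functions
$m,w,z\in H^2$, we have $\int mz\,\Delta w\dd x=\int w\,\Delta(mz)\dd x$. Leibniz's
rule and one more integration by parts yield
\[
\int m\,(\Delta w)\,z\dd x=-\int\nabla(mw)\cdot\nabla z\dd x
+\int w\,(2\nabla m\cdot\nabla z+z\,\Delta m)\dd x .
\]
Let $w$ be a fixed linear combination of the entries of $X$, let $z$ be a component
of $Z$, and let $m$ be an entry of $\ddd_1$ or of $\ddd_1\otimes\ddd_1$. Then
\[
|w|\lesssim|Y|,\qquad|\nabla m|\lesssim\rho\,k,\qquad
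|\Delta m|\lesssim\rho\,|\Delta\ddd_1|+|\nabla\ddd_1|^2\le\rho\,g,
\]
and therefore
\begin{equation}\label{rule}
\int m\,(\Delta w)\,z\dd x=-\int\nabla(mw)\cdot\nabla z\dd x+O(\cR).
\end{equation}
We apply \eqref{rule} to every term that contains $\Delta X$ or $\Delta E$ and sum
over the components. In the first term of $\cT_2$ we integrate by parts once. The
result is
\begin{align*}
\cT_2&=-\int\nabla\delta\ddd:\nabla(X\ddd_1)\dd x
 +\int\nabla(X\ddd_1):\nabla\delta\ddd\dd x+O(\cR)=O(\cR),\\
\cT_3&=-2\|\nabla\ba\|_2^2+\int\nabla\ba:\nabla\delta\ddd\dd x+O(\cR),\\
\cT_4&=-\|\nabla b\|_2^2+O(\cR).
\end{align*}

\emph{Step 4: coercivity.} Identity \eqref{identity} now reads
\begin{equation}\label{coercive}
\tfrac12\Phi'+\int\Big(\nu|\nabla X|^2+|\nabla\delta\ddd|^2
-\nabla\ba:\nabla\delta\ddd+2|\nabla\ba|^2+|\nabla b|^2\Big)\dd x=O(\cR).
\end{equation}
The integrand is at least $\min\{\nu,\frac12\}|\nabla Z|^2$. Poincar\'e's inequality
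gives $\fD\lesssim\|\nabla Z\|_2^2+\|Z\|_1^2$. By \eqref{pointwise}, \eqref{bounds}
and $\rho,g\ge1$, we have $\|Z\|_1^2\lesssim\|\rho\|_4^4\,\Phi\lesssim\Phi\le\cR$.
The proposition follows.
\end{proof}

\section{Estimate of \texorpdfstring{$\cR$}{R}}\label{sec:R}

This step uses only \eqref{bounds}, \eqref{pointwise} and the lemmas of
Section \ref{sec:prelim}.

\begin{proof}[Proof of Proposition \ref{prop:R}]
Let $\theta=1/\ln L$, so that $0<\theta<\frac12$ and $L^\theta=\ee$. By H\"older's
inequality,
\begin{equation}\label{holder}
\cR\le\|\rho Y\|_{2/(1-\theta)}
\Big(\|k\|_{2/\theta}\,\fD^{\frac12}+F^{\frac12}\,\|Z\|_{2/\theta}\Big).
\end{equation}
Lemma \ref{lem:weight}, followed by Lemma \ref{lem:GN} with $1-\theta$ in place of
$\theta$, gives
\[
\|\rho Y\|_{2/(1-\theta)}\lesssim L^{\frac12}\,\|Y\|_{2/(1-\theta)}
\lesssim L^{\frac12}\,\Phi^{\frac{1-\theta}2}\,\fD^{\frac\theta2}.
\]
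Lemma \ref{lem:weight} also gives
$\|Z\|_2\lesssim\|\rho^2Y\|_2\lesssim L\,\Phi^{1/2}$. Since $L^\theta=\ee$, we get
$\|Z\|_2^\theta\lesssim\Phi^{\theta/2}$. Hence, by Lemma \ref{lem:GN} and
\eqref{bounds},
\[
\|Z\|_{2/\theta}\lesssim\theta^{-\frac12}\,\Phi^{\frac\theta2}\,\fD^{\frac{1-\theta}2},
\qquad
\|k\|_{2/\theta}\lesssim\theta^{-\frac12}\,F^{\frac{1-\theta}2}.
\]
We insert these bounds in \eqref{holder} and set $B=F\,\Phi\,L\ln L$. Because
$(L\ln L)^{\theta/2}\le L^\theta=\ee$,
\[
\cR\lesssim(L\ln L)^{\frac12}
\Big((F\Phi)^{\frac{1-\theta}2}\fD^{\frac{1+\theta}2}+(F\Phi)^{\frac12}\fD^{\frac12}\Big)
\lesssim B^{\frac{1-\theta}2}\fD^{\frac{1+\theta}2}+B^{\frac12}\fD^{\frac12}.
\]
Both terms have the form $B^s\fD^{1-s}$ with $\frac14\le s\le\frac12$, and Young's
inequality gives
\[
B^s\fD^{1-s}=\big(\eta^{-\frac{1-s}s}B\big)^s(\eta\fD)^{1-s}\le\eta^{-3}B+\eta\fD .
\qedhere
\]
\end{proof}

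The proof of Theorem \ref{thm:main} is now complete.

\appendix
\section{General Leslie Coefficients}\label{sec:general}

We prove the extension of the uniqueness theorem indicated in
\cite[Remark 2.4]{DW}. The coefficients admitted there satisfy
\eqref{coef1}--\eqref{coef2}. Weak solutions of \eqref{general} are defined as in
Definition \ref{def:weak}, with $\nu=\mu_4/2$ and
$\bm\sigma=\tilde{\bm\sigma}-\mu_4A$. Condition \eqref{reg2} is required only if
$\mu_1>0$.

\begin{theorem}
Assume \eqref{coef1}--\eqref{coef2}, let $\varepsilon>0$, and let the director take
values in $\RR^2$ or $\RR^3$. Then two weak solutions of \eqref{general} on $[0,T]$
with the same initial data coincide.
\end{theorem}

\begin{proof}
Only the algebra in Section \ref{sec:T} changes. Put
\[
\kappa=-1/\lambda_1>0,\qquad\beta=\kappa(\mu_2+\mu_3),\qquad
\alpha=\mu_5+\mu_6+\beta\lambda_2,\qquad\tau=\beta+\kappa\lambda_2 .
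\]
In case (i) of \eqref{coef2} we have $\tau=0$ and $\alpha\ge0$. In case (ii),
\[
4\alpha\kappa-\tau^2
=\kappa^2\big(-4\lambda_1(\mu_5+\mu_6)-(\lambda_2-\mu_2-\mu_3)^2\big)>0 .
\]
So in all cases
\begin{equation}\label{alternative}
\tau^2<4\alpha\kappa\qquad\text{or}\qquad\alpha=\tau=0 .
\end{equation}
We keep the notation of Section \ref{sec:reduction}, with two exceptions. If
$\alpha=0$, we omit $\ba$ from $Z$. If $\mu_1=0$, we omit $b$ from $Z$ and
$|\ddd_2\cdot A_2\ddd_2|$ from $g$. Properties \eqref{bounds} and \eqref{pointwise}
still hold, and so does Proposition \ref{prop:R}.

For a $2\times2$ matrix $M$ with symmetric part $M^s$ and skew-symmetric part $M^a$,
let $\cB M=M^a-\beta M^s$. By \eqref{coef1},
\begin{align*}
\bm\sigma:M&=\mu_1(\ddd\cdot A\ddd)(\ddd\cdot M^s\ddd)
+\big((\mu_2+\mu_3)\cN+(\mu_5+\mu_6)A\ddd\big)\cdot M^s\ddd\\
&\quad+(\lambda_1\cN+\lambda_2A\ddd)\cdot M^a\ddd .
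\end{align*}
The director equation says that $\cN=\kappa(\hh+\lambda_2A\ddd)$. Hence
\begin{align*}
\bm\sigma:X&=\mu_1(\ddd\cdot A\ddd)(\ddd\cdot E\ddd)+\alpha\,A\ddd\cdot E\ddd
 -\hh\cdot(\cB X)\ddd,\\
\partial_t\ddd+\uu\cdot\nabla\ddd&=(\cB\nabla\uu+\tau A)\ddd+\kappa\hh .
\end{align*}
Step 1 of Section \ref{sec:T} then gives \eqref{identity}, with the factor $\kappa$
in front of $\|\nabla\delta\ddd\|_2^2$ and with
\begin{gather*}
\cT_2=\int\big(\Delta\delta\ddd\cdot(\cB X)\ddd_1
 -(\Delta\cB X)\ddd_1\cdot\delta\ddd\big)\dd x,\\
\cT_3=\int(\Delta E)\ddd_1\cdot(\alpha\ba-\tau\delta\ddd)\dd x,\qquad
\cT_4=\mu_1\int\big(\ddd_1\cdot(\Delta E)\ddd_1\big)\,b\dd x .
\end{gather*}
In \eqref{R12}, the first line of $R_1$ is multiplied by $\mu_1$, the factor $2$ in
the second line becomes $\alpha$, and $X$ becomes $\cB X$ in the third. In $R_2$, the
matrix $\nabla\uu_2+A_2$ becomes $\cB\nabla\uu_2+\tau A_2$, and $\ff$ becomes
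$\kappa\ff$. Any term that contains a quantity omitted from $Z$ or $g$ has
coefficient zero. Steps 2 and 3 therefore apply, and in place of \eqref{coercive} we
get
\[
\tfrac12\Phi'+\int\Big(\nu|\nabla X|^2+\kappa|\nabla\delta\ddd|^2
-\tau\nabla\ba:\nabla\delta\ddd+\alpha|\nabla\ba|^2+\mu_1|\nabla b|^2\Big)\dd x=O(\cR).
\]
By \eqref{alternative}, the integrand is at least $c|\nabla Z|^2$.
Proposition \ref{prop:energy} follows as in Step 4, and we conclude as in
Section \ref{sec:reduction}.
\end{proof}

\end{document}
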